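\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of the flow theorem for SDEs with critical
Lebesgue--H\"older--Dini drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}
\vskip1mm\noindent{\bf Abstract}
Wei, Wang, Lv and Duan proved that an SDE with additive Brownian noise and a
linearly growing drift in the critical class
$L^p([0,T];{\mathcal C}^{2/p-1,\rho}_{l,d})$, $p\in(1,2]$, generates a unique
stochastic flow of homeomorphisms. We give a short, self-contained proof. It
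rests on one identity for the expectation of the mollified flow, which yields
both the analytic bounds and the stability of solutions. No maximal regularity,
change of variables or negative moments are needed. The proof also removes the
slow variation assumption on $\rho$ and weakens the Dini condition.
\vskip0mm\noindent{\hrulefill}

\section{Introduction}\label{sec1}
Brownian noise can make a differential equation well posed when its vector
field is far from Lipschitz. We consider this effect for the stochastic
differential equation (SDE)
\begin{align}\label{sde}
dX_{s,t}(x)=b(t,X_{s,t}(x))dt+dW_t,\quad t\in(s,T],\qquad X_{s,s}(x)=x\in\R^n,
\end{align}
where $W$ is an $n$-dimensional Wiener process on a complete stochastic basis
$(\Omega,\mathcal F,\mathbb P,\{\mathcal F_t\})$. Bounded drifts were treated by
Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}, subcritical integrable drifts by
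Krylov and R\"ockner \cite{KR}, and growing H\"older drifts by Flandoli,
Gubinelli and Priola \cite{FGP}.

\smallskip
For drifts that are $L^p$ in time, $p\in(1,2]$, and $\alpha$-H\"older in space,
scaling singles out the exponent $\alpha=2/p-1$. Above it the equation is well
posed \cite{GG,WHY1}, and below it uniqueness can fail \cite{GG}. At the
critical exponent, Wei, Hu and Yuan \cite{WHY2} constructed the flow for $p<2$
under Lorentz integrability in time. Wei, Wang, Lv and Duan \cite{WWLD} kept
$L^p$ integrability and refined the spatial modulus by a Dini factor. For $p=2$
and bounded Dini drifts, variable diffusion is allowed in \cite{WHLY}. Luo and
Zhao \cite{LZ} recently obtained flows for form-bounded drifts. That class
contains $L^2_tL^\infty_x$, but it requires square integrability in time and so
does not cover $p<2$.

\smallskip
The only proof of the theorem of \cite{WWLD} known to us is the original one.
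It first develops maximal regularity in H\"older--Dini spaces, and then solves
a Kolmogorov equation with rough drift by approximation and compactness. The
solution defines a change of variables, which is shown to be invertible and to
turn \eqref{sde} into an equivalent SDE with Lipschitz coefficients. Negative
moments and Kunita's theory finally give the homeomorphism property. The purpose
of this paper is to show that all of these stages can be avoided.

\subsection{Main result}\label{sec1.1}
Let $\mathcal F_{s,t}$ be the completion of $\sigma(W_r-W_s:s\le r\le t)$. We
use the same notion of flow as \cite{WWLD}.

\begin{definition}[\cite{Kun90}, p.~114]\label{defflow}
A random field $X_{s,t}(x)$, $0\le s\le t\le T$, $x\in\R^n$, is a stochastic
flow of homeomorphisms for \eqref{sde} if it has the following properties.
\begin{enumerate}
\item[(i)] For fixed $(s,x)$, the process $t\mapsto X_{s,t}(x)$ is continuous,
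is adapted to $\{\mathcal F_{s,t}\}_{t\ge s}$ and solves \eqref{sde}.
\item[(ii)] Almost surely, all the maps $X_{s,t}$ are homeomorphisms of $\R^n$,
and $X_{s,t}(x)$ and $X_{s,t}^{-1}(x)$ depend continuously on $(s,t,x)$.
\item[(iii)] Almost surely, $X_{s,s}=\mathrm{id}$ and
$X_{r,t}\circ X_{s,r}=X_{s,t}$ whenever $s\le r\le t$.
\end{enumerate}
\end{definition}

Fix $p\in(1,2]$ and a continuous nondecreasing function
$\rho:(0,1]\to(0,\infty)$. Put
\[
\alpha=\frac2p-1,\qquad p'=\frac{p}{p-1},\qquad \ell=\frac{2p}{3p-2},\qquad
\omega(r)=r^\alpha\rho(r),\qquad\omega(0)=0.
\]
Note that $1\le\ell<2\le p'$. We assume that $b:[0,T]\times\R^n\to\R^n$ is Borel
and that, for some $f\in L^p([0,T])$ and almost every $t$,
\begin{align}\label{hypb}
|b(t,0)|\le f(t),\qquad
|b(t,x)-b(t,y)|\le f(t)\,\omega(|x-y|)\quad\text{for }|x-y|\le1.
\end{align}
We also assume that $\rho^\ell$ is a Dini function, that is,
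\begin{align}\label{dini}
\int_0^1\rho(r)^{\ell}\,\frac{dr}{r}<\infty.
\end{align}

\begin{theorem}\label{main}
Assume \eqref{hypb} and \eqref{dini}. Then pathwise uniqueness holds for
\eqref{sde}, and \eqref{sde} generates a stochastic flow of homeomorphisms,
unique up to indistinguishability. For every $q\ge2$ and $R>0$ there is a
constant $C$ such that
\begin{align}\label{moment}
\E|X_{s,t}(x)-X_{s',t'}(x')|^q\le
C\bigl(|x-x'|^q+|s-s'|^{(1-\frac1p)q}+|t-t'|^{(1-\frac1p)q}\bigr)
\end{align}
whenever $|x|,|x'|\le R$, $0\le s\le t\le T$ and $0\le s'\le t'\le T$.
\end{theorem}

\begin{remark}\label{remcomp}
Theorem~\ref{main} contains \cite[Theorem~1.2]{WWLD}. That theorem assumes that
$b\in L^p([0,T];{\mathcal C}^{2/p-1,\rho}_{l,d}(\R^n;\R^n))$, which implies
\eqref{hypb}, and that $\rho^{2p/(5p-2)}$ is Dini, which implies \eqref{dini}
because $\rho$ is bounded on $(0,1]$ and $2p/(5p-2)<\ell$. Its further
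assumption, that $\rho$ varies slowly at zero, is not used here. For instance,
when $p=2$ and $\rho(r)=(\log(e/r))^{-\beta}$, the requirement $\beta>2$ becomes
$\beta>1$.
\end{remark}

\subsection{Main analytic ingredient}\label{sec1.2}
Let $X^\eps$ be the flow of a spatial mollification $b_\eps$ of $b$, and call
$m_{s,t}(x)=\E X^\eps_{s,t}(x)$ its \emph{mean map}. If a process $Y$ solves the
mollified equation up to an error $e_r\,dr$ in the drift, then
\begin{align}\label{key}
Y_t=m_{s,t}(Y_s)+\int_s^t\nabla m_{r,t}(Y_r)\,e_r\,dr
+\int_s^t\nabla m_{r,t}(Y_r)\,dW_r .
\end{align}
We use this identity twice. Applied to a Brownian motion centred on a
deterministic trajectory, it bounds $\nabla m$ and $\nabla^2m$ uniformly in
$\eps$. Applied to two approximate solutions, it bounds their distance.

\smallskip
The point of \eqref{key} is that its left-hand side is $Y_t$ itself. The Zvonkin
method fixes one terminal time and estimates a transform of $Y_t$. The transform
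must then be inverted, and this calls for a gradient close to the identity. Here
the terminal time is always the current time $t$. Upper bounds of any size
therefore suffice, and Gronwall's lemma provides them on all of $[0,T]$.
Moreover, limits are taken only of flows, so no partial differential equation
with rough coefficients appears.

\smallskip
The individual tools are known. The mean map solves the backward equation of
Zvonkin's original paper \cite{Zvo}. For $e=0$, \eqref{key} is the Clark--Ocone
representation, and its error term is an averaged Alekseev--Gr\"obner formula;
compare \cite{DS,HHJM}. Centring on a trajectory of the drift is used in
\cite{KP} and, in the present setting, in \cite{WHY1,WWLD}. In particular,
Theorem~\ref{thmbounds} below is a streamlined counterpart of the a priori bounds
in \cite[Section~7]{WWLD}. For stability estimates based on Kolmogorov equations
see \cite{GL}. Obtaining the inverse flow by time reversal and smooth
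approximation is classical \cite[Chapter~V]{IW}; see also \cite{LZ}. None of the
results of these works is used in the proof.

\smallskip
Section~\ref{sec2} introduces the mollified flows. Section~\ref{sec3} states two
results on the mean map, which are proved in Sections~\ref{sec4} and~\ref{sec5}.
Section~\ref{sec6} derives Theorem~\ref{main} from them.

\medskip\noindent
\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, where
$q\ge2$, and $\|\cdot\|_0$ for the supremum norm on $\R^n$. Matrices and tensors
carry the operator norm. Set $W^*=\sup_{t\le T}|W_t|$. Constants $C$ may depend
on $n,T,p,\rho,\|f\|_{L^p},q$ and $R$, but never on $\eps$. Constants $C_\eps$
may also depend on $\eps$.

\section{Preliminaries}\label{sec2}
Changing $b$ and $f$ on a null set of times, we may assume that $f$ is finite
and that \eqref{hypb} holds for every $t$. The function $\omega$ is
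nondecreasing, and $\omega(0+)=0$ by \eqref{dini}. Fix a smooth probability
density $\varrho$ supported in the unit ball and set
\[
b_\eps(t,x)=\int_{\R^n}b(t,x-\eps y)\varrho(y)dy,\qquad 0\le\eps\le1,
\]
so that $b_0=b$. The first estimate below holds at all distances, and it takes
the place of slow variation.

\begin{lemma}\label{lemmoll}
For all $\eps\in[0,1]$, $\delta\in(0,1]$ and $x,y\in\R^n$,
\begin{gather}
|b_\eps(t,x)-b_\eps(t,y)|\le f(t)\,\omega(\delta)\Big(1+\frac{|x-y|}{\delta}\Big),
\label{chain}\\
|b_\eps(t,x)-b(t,x)|\le f(t)\,\omega(\eps),\qquad
|b_\eps(t,x)|\le Cf(t)(1+|x|).\label{approx}
\end{gather}
For $\eps>0$ and $j\ge1$, we have $\|\nabla^jb_\eps(t,\cdot)\|_0\le C_{\eps,j}f(t)$.
\end{lemma}

\noindent{\bf Proof.}
Cut the segment $[x,y]$ into at most $1+|x-y|/\delta$ pieces of length at most
$\delta$ and apply \eqref{hypb} to each piece. This proves \eqref{chain} for
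$b$, and averaging proves it for $b_\eps$. The first bound in \eqref{approx} is
immediate from \eqref{hypb}. The second follows from the first at $x=0$ and from
\eqref{chain} with $\delta=1$. Finally,
$\nabla^jb_\eps(t,x)=\eps^{-j}\int[b(t,x-\eps y)-b(t,x)]\otimes\nabla^j\varrho(y)dy$.
\qed

\begin{lemma}\label{lemgrowth}
Let $\eps\in[0,1]$, and let $Y$ be a continuous solution on $[s,T]$ of
\eqref{sde} with drift $b_\eps$ and $Y_s=x$. Then
\begin{align}\label{growth}
\sup_{s\le t\le T}|Y_t|\le C(1+|x|+W^*),\qquad
\|Y_t-Y_{t'}\|_q\le C(1+|x|)|t-t'|^{1/p'}.
\end{align}
\end{lemma}

\noindent{\bf Proof.}
The first bound follows from \eqref{approx} and Gronwall's lemma. With H\"older's
inequality it gives
$|Y_t-Y_{t'}|\le C(1+|x|+W^*)|t-t'|^{1/p'}+|W_t-W_{t'}|$. Take $L^q$ norms and
use $1/p'\le1/2$. \qed

\medskip
For $\eps>0$, consider the equation
\begin{align}\label{molleq}
X^\eps_{s,t}(x)=x+\int_s^tb_\eps(r,X^\eps_{s,r}(x))dr+W_t-W_s,\qquad s,t\in[0,T],
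\end{align}
with $s$ and $t$ \emph{in either order}. Subtracting $W$ turns it into an
ordinary differential equation with vector field $b_\eps(t,\cdot+W_t)$, whose
spatial derivatives are bounded by $C_{\eps,j}f(t)$. By the Cauchy--Lipschitz
theory it has a unique solution for every continuous path $W$, and
\begin{align}\label{group}
X^\eps_{s,s}=\mathrm{id},\qquad X^\eps_{r,t}\circ X^\eps_{s,r}=X^\eps_{s,t}
\qquad\text{for all }s,r,t\in[0,T].
\end{align}
The field $X^\eps$ and all its $x$-derivatives are continuous in $(s,t,x)$. The
variational equations bound each derivative of order $j\ge1$ by a deterministic
constant $C_{\eps,j}$. Picard iteration shows that $X^\eps_{s,t}(x)$ is
$\mathcal F_{s,t}$-measurable for $s\le t$.

\smallskip
We shall also use Kolmogorov's criterion, in the following form.

\begin{lemma}\label{lemkol}
Let $Q\subset\R^d$ be a compact box, $\gamma\in(0,1]$ and $q>d/\gamma$. Let $F$
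be a continuous random field on $Q$ with $\|F(z)\|_q\le A$ and
$\|F(z)-F(z')\|_q\le A|z-z'|^\gamma$. Then
$\|\sup_Q|F|\|_q\le C_{Q,\gamma,q}A$.
\end{lemma}

\noindent{\bf Proof.}
Join each point of the $k$-th dyadic grid of $Q$ to a nearest point of the
preceding grid. The largest of these $O(2^{kd})$ increments of $F$ has $L^q$
norm $O(A2^{kd/q-k\gamma})$. Sum over $k$ and add the values at the vertices of
$Q$. \qed

\section{Estimates for the mean map}\label{sec3}
Fix $\eps\in(0,1]$ and define
\[
m_{s,t}(x)=\E X^\eps_{s,t}(x),\qquad 0\le s\le t\le T.
\]
We omit $\eps$ from the notation. By \eqref{growth} and dominated convergence,
$m$ and its $x$-derivatives are continuous in $(s,t,x)$, and
$\|\nabla^jm_{s,t}\|_0\le C_{\eps,j}$ for $j\ge1$. Also $m_{t,t}=\mathrm{id}$.

\begin{theorem}\label{thmrep}
Let $Y$ be a continuous adapted process on $[s,T]$ such that
\begin{align}\label{perturbed}
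dY_r=\big[b_\eps(r,Y_r)+e_r\big]dr+dW_r,
\end{align}
where $e$ is progressively measurable and $\int_s^T|e_r|dr<\infty$ almost
surely. Then, for each $t\in[s,T]$, identity \eqref{key} holds almost surely.
\end{theorem}

\begin{theorem}\label{thmbounds}
There is a deterministic function $\kappa$, independent of $\eps$, such that
$\|\kappa\|_{L^2([0,T])}\le C$ and
\begin{align}\label{bounds}
\|\nabla m_{s,t}\|_0\le C,\qquad \|\nabla^2m_{s,t}\|_0\le\kappa(s),
\qquad 0\le s\le t\le T.
\end{align}
\end{theorem}

\section{Proof of Theorem \ref{thmrep}}\label{sec4}
This is the backward Kolmogorov equation followed by It\^o's formula. We give
the details because $b_\eps$ is only measurable in time. Fix $t$ and write
$m_r=m_{r,t}$ and $L_r=\frac12\Delta+b_\eps(r,\cdot)\cdot\nabla$. Given a
partition of a time interval, let $[r^-,r^+)$ be the cell that contains $r$.

\smallskip
For $u\le v\le t$, \eqref{group} and the independence of Brownian increments
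give $m_u(x)=\E\,m_v(X^\eps_{u,v}(x))$. Apply this to each cell of a partition
of $[u,v]$ and use It\^o's formula for the time-independent functions $m_{r^+}$.
Letting the mesh tend to zero, we get
\begin{align}\label{backward}
m_u(x)-m_v(x)=\lim\E\int_u^v(L_rm_{r^+})\big(X^\eps_{r^-,r}(x)\big)dr
=\int_u^vL_rm_r(x)dr.
\end{align}
Indeed, the integrand converges by continuity, and by \eqref{approx} and
\eqref{growth} it is dominated by $C_\eps(1+f(r))(1+|x|+W^*)$.

\smallskip
Now take a partition of $[s,t]$. On each cell $[u,v)$, write
\[
m_v(Y_v)-m_u(Y_u)=[m_v(Y_v)-m_v(Y_u)]+[m_v(Y_u)-m_u(Y_u)].
\]
Use It\^o's formula for the first bracket and \eqref{backward} for the second.
Since $m_t=\mathrm{id}$, summation yields
\[
Y_t-m_s(Y_s)=\int_s^t\nabla m_{r^+}(Y_r)\,(e_rdr+dW_r)
+\int_s^t\big[L_rm_{r^+}(Y_r)-L_rm_r(Y_{r^-})\big]dr.
\]
As the mesh tends to zero, $\nabla m_{r^+}(Y_r)$ converges boundedly to
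$\nabla m_r(Y_r)$, and the last integral tends to zero by pathwise dominated
convergence. This proves \eqref{key}. \qed

\section{Proof of Theorem \ref{thmbounds}}\label{sec5}
Fix $s\le t$ and $x$, and let $\theta$ solve $\dot\theta_r=b_\eps(r,\theta_r)$
with $\theta_s=x$. For $z\in\R^n$, the process $Y_r=\theta_r+z+W_r-W_s$
satisfies \eqref{perturbed} with $e_r=b_\eps(r,\theta_r)-b_\eps(r,Y_r)$. Taking
expectations in \eqref{key}, we find
\begin{align}\label{duhamel}
m_{s,t}(x+z)=\theta_t+z+\int_s^t\E\,g_r(z+W_r-W_s)\,dr,
\end{align}
where
\[
g_r(y)=\nabla m_{r,t}(\theta_r+y)\big[b_\eps(r,\theta_r+y)-b_\eps(r,\theta_r)\big].
\]
Neither $\theta$ nor $g_r$ depends on $z$. Since $g_r$ and its first two
derivatives are bounded by $C_\eps f(r)(1+|y|)$, we may differentiate
\eqref{duhamel} twice in $z$ under the integral.

\smallskip
Let $\xi$ be a standard Gaussian vector, and set $H_1(\xi)=\xi$ and
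$H_2(\xi)=\xi\otimes\xi-I$. Differentiating the Gaussian density gives, for
$v\in(0,T]$ and $j=1,2$,
\[
\nabla_z^j\,\E\,g_r(z+\sqrt v\,\xi)\big|_{z=0}
=v^{-j/2}\,\E\big[g_r(\sqrt v\,\xi)\otimes H_j(\xi)\big].
\]
Put $a(r)=\|\nabla m_{r,t}\|_0$. By \eqref{chain} with $\delta=\sqrt{v/T}$,
\[
|g_r(\sqrt v\,\xi)|\le a(r)f(r)\,\omega\big(\sqrt{v/T}\big)\big(1+\sqrt T|\xi|\big).
\]
Since $x$ is arbitrary, it follows that
\begin{align}\label{volterra}
\|\nabla^j(m_{s,t}-\mathrm{id})\|_0\le C\int_s^ta(r)f(r)k_j(r-s)dr,\qquad j=1,2,
\end{align}
where $k_j(v)=v^{(\alpha-j)/2}\rho(\sqrt{v/T})$. The critical value
$\alpha=2/p-1$ gives $(\alpha-1)/2=-1/p'$ and $(\alpha-2)/2=-1/\ell$. Hence
\begin{align}\label{kernels}
\int_0^Tk_1(v)^{p'}dv=2\int_0^1\rho(r)^{p'}\frac{dr}{r},\qquad
\int_0^Tk_2(v)^{\ell}dv=2\int_0^1\rho(r)^{\ell}\frac{dr}{r}.
\end{align}
Both integrals are finite by \eqref{dini}, because $p'>\ell$.

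\smallskip
For $j=1$, \eqref{volterra} and H\"older's inequality yield
\[
a(s)^p\le C+C\int_s^tf(r)^pa(r)^pdr,\qquad 0\le s\le t.
\]
The function $a$ is bounded for fixed $\eps$, so Gronwall's lemma gives
$a\le C$. For $j=2$, \eqref{volterra} now gives
\[
\|\nabla^2m_{s,t}\|_0\le C\int_s^Tf(r)k_2(r-s)dr=:\kappa(s).
\]
Since $1/p+1/\ell=1+1/2$, Young's convolution inequality shows that
$\|\kappa\|_{L^2}\le C\|f\|_{L^p}\|k_2\|_{L^\ell}$. \qed

\section{Proof of Theorem \ref{main}}\label{sec6}
We first compare approximate solutions, and then let $\eps$ tend to zero in the
flows $X^\eps$.

\medskip
\textbf{Part I:} Stability and pathwise uniqueness.

\smallskip
Let $Y$ and $Y'$ satisfy \eqref{perturbed} on $[s,T]$ with errors
$|e_r|,|e'_r|\le\eta f(r)$, where $\eta\ge0$ is a constant. Suppose that
$h(t)=\|Y_t-Y'_t\|_q$ is bounded; in our applications this follows from
\eqref{growth}. For fixed $t$, subtract the identities \eqref{key} for $Y$ and
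$Y'$. By \eqref{bounds} and the Burkholder--Davis--Gundy and Minkowski
inequalities,
\[
h(t)\le Ch(s)+C\eta+C\Big\|\int_s^t\kappa(r)^2|Y_r-Y'_r|^2dr\Big\|_{q/2}^{1/2}
\le Ch(s)+C\eta+C\Big(\int_s^t\kappa(r)^2h(r)^2dr\Big)^{1/2}.
\]
Squaring and applying Gronwall's lemma, we obtain
\begin{align}\label{stab}
\|Y_t-Y'_t\|_q\le C\big(\|Y_s-Y'_s\|_q+\eta\big),\qquad s\le t\le T.
\end{align}

First, let $0\le\eps'<\eps$, and let $Y$ be any continuous adapted solution of
\eqref{sde} with drift $b_{\eps'}$ and $Y_s=x$. By \eqref{approx}, we may apply
\eqref{stab} with $Y'=X^\eps_{s,\cdot}(x)$ and $\eta=2\omega(\eps)$. Thus
\begin{align}\label{rate}
\|Y_t-X^\eps_{s,t}(x)\|_q\le C\omega(\eps).
\end{align}
The case $\eps'=0$ shows that every solution of \eqref{sde} satisfies
$Y_t=\lim_{\eps\to0}X^\eps_{s,t}(x)$ in $L^q$. This proves pathwise uniqueness.
Two flows therefore agree almost surely on a countable dense set of $(s,t,x)$,
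and by continuity they are indistinguishable.

\smallskip
Next, let $|x|,|x'|\le R$, $s\le t$ and $s'\le t'$. By symmetry, assume
$s\le s'$. Apply \eqref{stab} with initial time $s'$ and $\eta=0$ to
$X^\eps_{s,\cdot}(x)$ and $X^\eps_{s',\cdot}(x')$, and then use \eqref{growth}:
\begin{align}\label{holder}
\begin{aligned}
\|X^\eps_{s,t}(x)-X^\eps_{s',t'}(x')\|_q
&\le\|X^\eps_{s,t}(x)-X^\eps_{s,t'}(x)\|_q+C\|X^\eps_{s,s'}(x)-x'\|_q\\
&\le C\big(|x-x'|+|s-s'|^{1/p'}+|t-t'|^{1/p'}\big).
\end{aligned}
\end{align}

\medskip
\textbf{Part II:} Construction of the flow.

\smallskip
By \eqref{molleq}, the field $(s,t,x)\mapsto X^\eps_{T-s,T-t}(x)$ is the
mollified flow for the drift $-b(T-r,x)$ and the Wiener process $W_{T-r}-W_T$,
taken with its own filtration. This drift satisfies \eqref{hypb} with
$f(T-\cdot)$ in place of $f$. Hence \eqref{rate} with
$Y_t=X^{\eps'}_{s,t}(x)$, $\eps'>0$, also holds for $t\le s$, and \eqref{holder}
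also holds when $t\le s$ and $t'\le s'$. If $(s,t)$ and $(s',t')$ lie on
opposite sides of the diagonal, we split the segment joining them at the
diagonal. So both estimates hold on the whole square $[0,T]^2$.

\smallskip
Let $Q=[0,T]^2\times[-R,R]^n$ and $F=X^\eps-X^{\eps'}$, where $0<\eps'<\eps$.
For $z,z'\in Q$, we have $\|F(z)\|_q\le C\omega(\eps)\le C\omega(\eps)^{1/2}$ and
\[
\|F(z)-F(z')\|_q\le C\min\big\{\omega(\eps),|z-z'|^{1/p'}\big\}
\le C\omega(\eps)^{1/2}|z-z'|^{1/(2p')}.
\]
Lemma~\ref{lemkol} with $q>2p'(n+2)$ gives
$\E\sup_Q|F|\le C\omega(\eps)^{1/2}$. Choose $\eps_k\downarrow0$ with
$\sum_k\omega(\eps_k)^{1/2}<\infty$. Then, almost surely,
$\sum_k\sup_Q|X^{\eps_k}-X^{\eps_{k+1}}|<\infty$ for every integer $R$. Thus
$X^{\eps_k}$ converges almost surely, locally uniformly on $[0,T]^2\times\R^n$,
to a continuous field $X$.

\smallskip
By \eqref{hypb} and \eqref{approx}, we can pass to the limit in \eqref{molleq}.
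Hence $X_{s,\cdot}(x)$ solves \eqref{sde}, and it is adapted to
$\{\mathcal F_{s,t}\}_{t\ge s}$ as an almost sure limit of adapted processes.
Local uniform convergence also preserves \eqref{group}, for all $s,r,t\in[0,T]$
at once. This gives the flow property and, in particular,
\[
X_{t,s}\circ X_{s,t}=X_{s,t}\circ X_{t,s}=\mathrm{id}.
\]
So $X_{s,t}$ is a homeomorphism, and its inverse $X_{t,s}$ is jointly
continuous. All the conditions of Definition~\ref{defflow} hold. Finally,
\eqref{moment} follows from \eqref{holder} and Fatou's lemma. \qed

\begin{remark}\label{remext}
Condition \eqref{dini} was used only to obtain $\omega(0+)=0$, the bound on $a$,
and $\kappa\in L^2$. Suppose that $p<2$. Then the first property is automatic.
So is the third, once $a$ is bounded: indeed $k_2(v)\le Cv^{\alpha/2-1}$, and by
the Hardy--Littlewood--Sobolev inequality \cite[Chapter~V]{Stein}, convolution
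with $|v|^{\alpha/2-1}$ maps $L^p(\R)$ boundedly into $L^2(\R)$. This has two
consequences.

\smallskip
(i) By \eqref{kernels}, Theorem~\ref{main} holds for $p<2$ as soon as
$\rho^{p'}$ is a Dini function.

\smallskip
(ii) Let $\rho\equiv1$ and $f\in L^{p,1}$, that is,
$\int_0^Tf^*(v)v^{-1/p'}dv<\infty$ for the decreasing rearrangement $f^*$. Put
$A(s)=\sup_{[s,t]}a$. In \eqref{volterra} with $j=1$, the range $r-s\le\delta$
contributes at most $CA(s)\int_0^\delta f^*(v)v^{-1/p'}dv$, which is at most
$A(s)/2$ for small $\delta$. Hence $A(s)\le2+C\delta^{-1/p'}\int_s^tf(r)A(r)dr$,
and Gronwall's lemma bounds $a$ independently of $\eps$. The same proof
therefore recovers the existence and uniqueness of the flow in \cite{WHY2}.
\end{remark}

\section{Conclusions}\label{sec7}
The flow theorem of \cite{WWLD} follows from the identity \eqref{key}, one
Gaussian computation and Kolmogorov's criterion, with a single argument for all
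$p\in(1,2]$. The Dini condition serves to make the two explicit integrals in
\eqref{kernels} finite. The maximal regularity theorems of \cite{WWLD} are of
independent interest, and we have neither used nor reproved them. For $p<2$, our
argument does not settle the case $\rho\equiv1$ with $f$ only in $L^p$, where
$k_1\notin L^{p'}$.

\begin{thebibliography}{99}
\bibitem{DS} P. Del Moral and S. S. Singh, Backward It\^o--Ventzell and
stochastic interpolation formulae, arXiv:1906.09145.

\bibitem{FGP} F. Flandoli, M. Gubinelli and E. Priola, Flow of diffeomorphisms
for SDEs with unbounded H\"older continuous drift, Bull. Sci. Math. 134 (2010),
405--422.

\bibitem{GG} L. Galeati and M. Gerencs\'er, Solution theory of fractional SDEs
in complete subcritical regimes, arXiv:2207.03475.

\bibitem{GL} L. Galeati and C. Ling, Stability estimates for singular SDEs and
applications, arXiv:2208.03670.

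\bibitem{HHJM} A. Hudde, M. Hutzenthaler, A. Jentzen and S. Mazzonetto, On the
It\^o--Alekseev--Gr\"obner formula for stochastic differential equations,
arXiv:1812.09857.

\bibitem{IW} N. Ikeda and S. Watanabe, Stochastic Differential Equations and
Diffusion Processes, 2nd ed., North-Holland, 1989.

\bibitem{KP} N. V. Krylov and E. Priola, Elliptic and parabolic second-order
PDEs with growing coefficients, Comm. Partial Differential Equations 35 (2010),
1--22.

\bibitem{KR} N. V. Krylov and M. R\"ockner, Strong solutions of stochastic
equations with singular time dependent drift, Probab. Theory Related Fields 131
(2005), 154--196.

\bibitem{Kun90} H. Kunita, Stochastic Flows and Stochastic Differential
Equations, Cambridge University Press, 1990.

\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for critical
SDEs, arXiv:2610.41128.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties
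of Functions, Princeton University Press, 1970.

\bibitem{Ver} A. Yu. Veretennikov, On strong solutions and explicit formulas for
solutions of stochastic integral equations, Math. USSR Sb. 39 (1981), 387--403.

\bibitem{WHLY} J. Wei, J. Hu, G. Lv and C. Yuan, Strong solutions and sharp
Euler--Maruyama approximations for SDEs with Lebesgue--Dini drift,
arXiv:2602.12456.

\bibitem{WHY1} J. Wei, J. Hu and C. Yuan, Stochastic equations with low
regularity drifts, arXiv:2310.00421.

\bibitem{WHY2} J. Wei, J. Hu and C. Yuan, Stochastic differential equations with
critically low regularity growing drift, J. Differential Equations 440 (2025),
113453.

\bibitem{WWLD} J. Wei, W. Wang, G. Lv and J. Duan, Stochastic flows for SDEs
with critically low regularity growing drifts in Lebesgue--H\"older--Dini
spaces, arXiv:2411.13266.

\bibitem{Zvo} A. K. Zvonkin, A transformation of the phase space of a diffusion
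process that removes the drift, Math. USSR Sb. 22 (1974), 129--149.
\end{thebibliography}
\end{document}
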